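\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}
\renewcommand\d{\partial}
\newcommand\R{\mathbb R}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks[3]

\title{Stability of Periodic and Solitary Waves in a Viscous Fluid Conduit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spectral stability of traveling waves of the conduit equation. Johnson and Perkins proved, under non-degeneracy hypotheses, that weak hyperbolicity of the Whitham modulation system is necessary for the stability of a periodic wave. We remove these hypotheses by showing that the wave number and the two conserved quantities are global coordinates on the family of periodic waves. We also prove that strict hyperbolicity is sufficient for modulational stability. Turning to the whole spectrum, we show that the solitary waves of every speed are spectrally stable, and that so are all nearby periodic waves. For waves of small amplitude, spectral stability is shown to be equivalent to weak hyperbolicity, including at the critical wave number.
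\end{abstract}

\section{Introduction}

This paper concerns the traveling wave solutions of the conduit equation
\begin{equation}\label{e:conduit}
u_t+(u^2)_x-(u^2(u^{-1}u_t)_x)_x=0 .
\end{equation}
Here $u>0$ is the cross-sectional area of a column of buoyant fluid that ascends through a much more viscous one \cite{OC86}. The equation belongs to the family of magma equations of \cite{SS84}. Its solitary waves and modulated wave trains are readily produced in the laboratory \cite{MLASH16}. No Hamiltonian formulation of \eqref{e:conduit} is known, so the usual variational approach to stability is unavailable.

Maiden and Hoefer \cite{MH16} computed the Whitham modulation system for \eqref{e:conduit} numerically. They found a hyperbolic and an elliptic region, and their simulations indicate that periodic waves are stable in the first and unstable in the second. Johnson and Perkins \cite{JP20} proved that ellipticity implies spectral instability. They assume that the waves are locally parameterized by the wave number and two conserved quantities, and their proof requires two further Jacobians to be non-zero. They leave open whether hyperbolicity implies stability, even near the origin of the spectral plane and even at small amplitude. For solitary waves, Simpson and Weinstein \cite{SW08} proved spectral and asymptotic stability for speeds near the long wave speed. For larger speeds their argument depends on a numerical computation.

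Our first result, Theorem \ref{T:main}, applies to every periodic wave. The parameterization assumed in \cite{JP20} always exists and is global, no other Jacobian condition is needed, and strict hyperbolicity implies modulational stability. We also show that the fastest characteristic speed is always simple. Whether it can meet the middle one for long waves was left undecided in \cite{MH16}. Theorems \ref{T:long} and \ref{T:small} concern the entire spectrum. They give the stability of all solitary waves and of the periodic waves near them, and a sharp stability criterion at small amplitude. The stability of large solitary waves rests on a monotonicity formula, which takes the place of the missing conserved energy.

Several of our tools come from earlier work. The comparison of the Evans function with the Whitham system follows Serre \cite{S05}; see also \cite{JZ10,BNR14}. The use of a spectral symmetry to pass from strict hyperbolicity to modulational stability is standard for Hamiltonian equations \cite{BJ10,JZ10,CMP21}. Here the symmetry comes from reversibility. The monotonicity formula is inspired by Martel's virial identity for the dual linearized KdV equation \cite{M06}, and we use the solitary wave Evans function as in \cite{PW92}. Limits of periodic spectra for large period are studied in \cite{G97,YZ18}. Those results locate the spectrum near the imaginary axis, while we must place it on the axis. Our treatment of small waves away from the origin is like that of the BBM equation in \cite{H08}.

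The paper is arranged as follows. Section \ref{S:basic} describes the waves and their linearization, and Section \ref{S:whitham} introduces the Whitham system and states the results. Theorem \ref{T:main} is proved in Sections \ref{S:param} and \ref{S:origin}. Sections \ref{S:solitary}, \ref{S:long} and \ref{S:small} treat solitary waves, long waves and small waves, respectively.

\section{Traveling Waves and Their Linearization}\label{S:basic}

\subsection{Conservation Laws \& Profiles}

For $u>0$, equation \eqref{e:conduit} is equivalent to each of the conservation laws $\d_t\rho_i+\d_xF_i=0$, where
\[
\rho_1=u,\quad F_1=u^2-u^2(\ln u)_{xt},\qquad \rho_2=\frac{1+u_{xx}}{u},\quad F_2=-2\ln u .
\]
It is invariant under the scaling $u\mapsto\beta u(\beta^{-1/2}x,\beta^{1/2}t)$, $\beta>0$. On a wave $u=\phi(x-ct)$ with $c>0$ the quantities $j_i=F_i-c\rho_i$ are constant. Writing $j_1=-2cE$, $j_2=1+2ac$ and $\gamma=2/c$, one finds
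\begin{equation}\label{e:quad}
(\phi')^2=P(\phi):=2E-2\phi-2a\phi^2-\gamma\phi^2\ln\phi .
\end{equation}
From now on $x$ is the co-moving coordinate, and
\[
y=\ln\phi,\qquad p=y',\qquad s=1/\phi .
\]
On the wave we then have
\begin{equation}\label{e:rho2}
\rho_2=s+p'+p^2=-\gamma y-\tfrac{\gamma}{2}-2a .
\end{equation}

We recall some facts from \cite[Section 2.2]{JP20}. The set $\mathcal B$ of $(a,E,c)$, $c>0$, for which \eqref{e:quad} has a positive non-constant periodic solution is open and connected. This solution is unique up to translation and oscillates between two simple zeros $\phi_-<\phi_+$ of $P$. The function $P$ has exactly one positive local minimum point $\phi_s$, and $\phi_s<\phi_-$. We place a crest at $x=0$, so that $\phi$ is even. Let $T=1/k$ be the fundamental period, and let
\[
M=k\int_0^T\phi\,dx,\qquad Q=k\int_0^T\rho_2\,dx=k\int_0^T(s+p^2)\,dx .
\]
If we scale so that $\phi_s=1$, then
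\begin{equation}\label{e:saddle}
P(\phi)=(\phi-1)^2-\gamma\left(\phi^2\ln\phi-\tfrac12(\phi^2-1)\right)-e,\qquad c>2,\quad e>0 .
\end{equation}
The value $e=0$ gives the solitary wave of speed $c$ on the background $1$.

\subsection{Linearization \& Symmetries}

Linearizing the second conservation law with $u=\phi(1+\varepsilon e^{\lambda t}w)$ gives
\begin{equation}\label{e:eig}
(\d_x-\Lambda)Bw+\gamma w'=0,\qquad B=\d_x^2+2p\,\d_x-s,\qquad \Lambda=\lambda/c .
\end{equation}
This is the spectral problem of \cite{JP20}, written for $w$ in place of $\phi w$. For a periodic wave, let $\mathcal M(\Lambda)$ be the monodromy matrix of \eqref{e:eig}. By Floquet theory, $\lambda$ is in the $L^2(\R)$-spectrum if and only if $\mathcal M(\Lambda)$ has an eigenvalue $e^{i\xi T}$ with $\xi\in\R$. Liouville's formula gives $\det\mathcal M=e^{\Lambda T}$.

Since $\phi$ is real and even, the maps $w\mapsto\bar w$ and $w(x)\mapsto\overline{w(-x)}$ induce the symmetries
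\begin{equation}\label{e:sym}
(\Lambda,\xi)\mapsto(\bar\Lambda,-\xi),\qquad(\Lambda,\xi)\mapsto(-\bar\Lambda,\xi).
\end{equation}
The spectrum is therefore symmetric about the imaginary axis. The wave is \emph{spectrally stable} if the spectrum lies on this axis. It is \emph{modulationally stable} if the part of the spectrum in some neighborhood of the origin does.

\section{The Whitham System \& Main Results}\label{S:whitham}

In slow variables $(X,S)$, the Whitham system of \cite{MH16,JP20} consists of conservation of waves and the two averaged conservation laws:
\begin{equation}\label{e:whitham}
k_S+(kc)_X=0,\qquad M_S+(cM+j_1)_X=0,\qquad Q_S+(cQ+j_2)_X=0 .
\end{equation}
Put $j_0=-c$. Then $j=(j_0,j_1,j_2)$ is a system of coordinates on $\mathcal B$. With $I=(I_0,I_1,I_2)=(T,TM,TQ)$, system \eqref{e:whitham} becomes
\[
\mathbf W(\d_S+c\,\d_X)j+\d_Xj=0,\qquad \mathbf W=k\,\frac{\d I}{\d j}.
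\]
When $\mathbf W$ is invertible, the characteristic speeds $c_1,c_2,c_3$ are thus determined by the fact that
\begin{equation}\label{e:z}
z_i=\frac{c}{c-c_i}\quad\text{are the eigenvalues of }-c\mathbf W .
\end{equation}
The system is \emph{weakly hyperbolic} if the $c_i$ are real, and \emph{strictly hyperbolic} if they are real and distinct.

\begin{theorem}\label{T:main}
The map $(a,E,c)\mapsto(k,M,Q)$ is an analytic diffeomorphism from $\mathcal B$ onto $\{k>0,\ M>0,\ MQ>1\}$. Moreover, the following hold for every periodic wave.
\begin{enumerate}
\item[(i)] The speeds can be labeled so that $c_3$ is real and $\Re c_1,\Re c_2<c<c_3$. They satisfy $\sum_i c/(c-c_i)=1$.
\item[(ii)] Near the origin the spectrum consists of three curves $\lambda_n(\xi)=i(c-c_n)\xi+o(\xi)$, $n=1,2,3$.
\item[(iii)] If $c_1,c_2$ are not real, the wave is modulationally unstable. If they are real and distinct, it is modulationally stable.
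\end{enumerate}
The waves with $c_1=c_2$ form a proper analytic subset of $\mathcal B$. Outside this null set, modulational stability is equivalent to hyperbolicity of \eqref{e:whitham}.
\end{theorem}

\begin{theorem}\label{T:long}
\begin{enumerate}
\item[(i)] For every $c>2$ the solitary wave of speed $c$ is spectrally stable. Its Evans function, defined in Section \ref{S:solitary}, has a double zero at the origin and no other zero in $\Re\Lambda\ge0$.
\item[(ii)] For each compact $K\subset(2,\infty)$ there is a $T_K$ such that every periodic wave with $c/\phi_s\in K$ and $T\ge T_K\sqrt{\phi_s}$ is spectrally stable. The Whitham system is strictly hyperbolic at these waves.
\end{enumerate}
\end{theorem}

For the last result we scale so that $M=1$ and put $\kappa=2\pi k$. The waves of small amplitude form an analytic family
\[
\phi=1+A\cos\kappa x+\mathcal O(A^2),\qquad \gamma=1+\kappa^2+\mathcal O(A^2),
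\]
in which $A\mapsto-A$ is translation by half a period; see \cite[Section 6]{JP20}.

\begin{theorem}\label{T:small}
Let $\kappa_0>0$, and let $(\kappa,A)$ be sufficiently close to $(\kappa_0,0)$ with $A\neq0$. Then the wave is spectrally stable if and only if \eqref{e:whitham} is weakly hyperbolic at it. Both properties hold if $\kappa_0<\sqrt3$, and both fail if $\kappa_0>\sqrt3$. If $\kappa_0=\sqrt3$, they hold exactly when $\kappa\le\kappa_*(A^2)$, where $\kappa_*$ is analytic and $\kappa_*(0)=\sqrt3$.
\end{theorem}

\begin{remark}
It is natural to conjecture that spectral stability is equivalent to weak hyperbolicity for all periodic waves. We do not prove this. Outside the regimes of Theorems \ref{T:long} and \ref{T:small}, our results neither exclude unstable spectrum away from the origin nor decide the case $c_1=c_2$.
\end{remark}

\section{Parameterization of the Periodic Waves}\label{S:param}

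Fix a periodic wave and let $\mathcal J=[\phi_-,\phi_+]$. A tangent vector to $\mathcal B$ may be identified with the variation $h$ of $P$ that it induces. This variation is an arbitrary element of
\[
\mathcal V=\operatorname{span}\{1,\ \phi^2,\ \phi^2\ln\phi\}.
\]
Since $h'/\phi$ is affine in $\ln\phi$, a non-zero $h\in\mathcal V$ has at most two positive zeros, counted with multiplicity.

For $f$ analytic near $\mathcal J$ we have $\int_0^Tf(\phi)\,dx=\oint fP^{-1/2}d\phi$, where the contour surrounds $\mathcal J$. The derivative of this quantity in the direction $h$ is $\ell(fh)$, where
\[
\ell(g)=-\frac12\oint gP^{-3/2}\,d\phi=-\,{\rm f.p.}\int_{\mathcal J}gP^{-3/2}\,d\phi
\]
and f.p.\ is Hadamard's finite part. If $g(\phi_\pm)=0$ the last integral converges. Hence
\begin{equation}\label{e:sign}
g(\phi_\pm)=0,\quad g\le0\text{ on }\mathcal J,\quad g\not\equiv0\qquad\Longrightarrow\qquad \ell(g)>0 .
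\end{equation}
For $\phi_*\in\mathcal J$ set
\[
\psi_*=\phi^2\ln(\phi/\phi_*)-\tfrac12(\phi^2-\phi_*^2),\qquad l_*=2P(\phi_*)+P'(\phi_*)(\phi-\phi_*).
\]
The function $\psi_*$ is non-negative, and it spans the elements of $\mathcal V$ with a double zero at $\phi_*$.

\begin{lemma}\label{L:key}
If $\phi_-<\phi_*<\phi_+$, then $l_*>0$ on $\mathcal J$ and $\ell(l_*\psi_*)>0$.
\end{lemma}

\begin{proof}
We have $P'''=-2\gamma/\phi$. So $(P')^2-2PP''$, which is positive at $\phi_-$ and has derivative $-2PP'''$, is positive on $\mathcal J$. Thus $\sqrt P$ is strictly concave. Let $d=\phi-\phi_*$, and let $P_0+P_1d+P_2d^2$ be the Taylor polynomial of $P$ at $\phi_*$. Concavity gives $4P_0P_2<P_1^2$. It also shows that $l_*$ and $\rho_*:=2P-dP'$ are positive on $\mathcal J$. Moreover,
\[
\rho_*=l_*+\chi,\qquad \chi''=2\gamma d/\phi,\qquad \chi(\phi_*)=\chi'(\phi_*)=0 .
\]

We claim that $G=\rho_*/(l_*\psi_*)=(1+\chi/l_*)/\psi_*$ is strictly increasing for $d<0$ and strictly decreasing for $d>0$. Note that
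\begin{equation}\label{e:chi}
d\,l_*^2\,(\chi/l_*)'=(d\chi'-\chi)l_*+2P_0\chi .
\end{equation}
For $d<0$ both $\chi$ and $d\chi'-\chi$ are negative, so $\chi/l_*$ increases. Since $\psi_*$ decreases there, $G$ increases.

For $d>0$, the function $\chi''/d$ decreases and $\psi_*''$ increases. This gives $d\chi'\le3\chi$ and $d\psi_*'>2\psi_*$. By \eqref{e:chi},
\[
\frac{d\,G'}{G}<\frac{2\chi l_*+2P_0\chi}{l_*(l_*+\chi)}-2=\frac{2(P_0\chi-l_*^2)}{l_*\rho_*}.
\]
The function $P_0+P_1d+P_2d^2-P$ has second derivative $2\gamma\ln(\phi/\phi_*)\ge\chi''$. Therefore $\chi\le P_0+P_1d+P_2d^2\le l_*^2/(4P_0)$, and the claim follows.

Now $\rho_*P^{-3/2}=2(dP^{-1/2})'$. So the finite part integral of $\rho_*P^{-3/2}$ vanishes on each of $[\phi_-,\phi_*]$ and $[\phi_*,\phi_+]$. On the interval with endpoint $\phi_\pm$ we may thus replace $l_*\psi_*$ by $l_*\psi_*-\rho_*/G(\phi_\pm)$. By the claim, this function vanishes at $\phi_\pm$ and is negative inside the interval. Both intervals therefore contribute positively to $\ell(l_*\psi_*)$.
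\end{proof}

\begin{lemma}\label{L:jac}
The matrix $\mathbf W$ is invertible at every point of $\mathcal B$.
\end{lemma}

\begin{proof}
The differential of $(I_0,I_1)$ is $\Gamma(h)=(\ell(h),\ell(\phi h))$. We show that its kernel is spanned by a function that is positive on $\mathcal J$. Let $\mathcal D$ be the set of $h\in\mathcal V$ with $h\ge0$ on $\mathcal J$ and $\int_{\mathcal J}h=1$. It is a compact convex planar set, whose boundary consists of the $h$ having a zero in $\mathcal J$. Put $l_+=\phi_--\phi$ and $l_-=\phi-\phi_+$.

If $h\in\mathcal D$ vanishes at $\phi_\pm$, then $\ell(l_\pm h)>0$ by \eqref{e:sign}. If $h\in\mathcal D$ has an interior zero $\phi_*$, it is a multiple of $\psi_*$, and $\ell(l_*h)>0$. So $\Gamma\neq0$ on $\d\mathcal D$.

Suppose that $\Gamma\ne0$ on all of $\mathcal D$. By convexity there is an affine function $l=\alpha_+l_++\alpha_-l_-$ with $\ell(lh)<0$ for every $h\in\mathcal D$. Let $\psi_\pm$ denote $\psi_*$ for $\phi_*=\phi_\pm$. As $\phi_*\to\phi_\pm$, the function $l_*$ tends to a positive multiple of $-l_\mp$, so $\ell(-l_\mp\psi_\pm)\ge0$ by Lemma \ref{L:key}. Each choice of signs now gives a contradiction.
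\begin{itemize}
\item If $\alpha_+,\alpha_-\ge0$, take the $h\in\mathcal D$ that vanishes at both endpoints.
\item If $\alpha_\pm\ge0\ge\alpha_\mp$, take $h$ proportional to $\psi_\pm$.
\item If $\alpha_+,\alpha_-<0$, then $l>0$ on $\mathcal J$. By the intermediate value theorem $l$ is a positive multiple of $l_*$ for some interior $\phi_*$. Take $h$ proportional to $\psi_*$.
\end{itemize}
So $\Gamma(h)=0$ for some $h$ in the interior of $\mathcal D$. This $h$ spans the kernel, since a two-dimensional kernel would meet $\d\mathcal D$.

Finally, $I_2=\int_0^Ts\,dx+2\int_{\mathcal J}\phi^{-2}\sqrt P\,d\phi$. Let $l$ be the affine function that agrees with $1/\phi$ at $\phi_\pm$. Since $\ell(lh)=0$, the derivative of $I_2$ in the direction $h$ is
\[
\ell\big((\phi^{-1}-l)h\big)+\int_{\mathcal J}h\,\phi^{-2}P^{-1/2}\,d\phi .
\]
This is positive by \eqref{e:sign} and the convexity of $1/\phi$.
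\end{proof}

\begin{lemma}\label{L:global}
The map $(a,E,c)\mapsto(k,M,Q)$ is an analytic diffeomorphism onto $\mathcal U=\{k>0,\ M>0,\ MQ>1\}$.
\end{lemma}

\begin{proof}
The map takes values in $\mathcal U$ by the Cauchy--Schwarz inequality, and it is a local analytic diffeomorphism by Lemma \ref{L:jac}. Since $\mathcal B$ is connected and $\mathcal U$ is convex, it suffices to show that the map is proper.

Take waves for which $(k,M,Q)$ converges in $\mathcal U$. Since $\int_0^Tp^2\le TQ$ and $\phi$ takes the value $M$, the functions $y$ are bounded in $H^1(0,T)$. Differentiating $\phi''=\rho_2\phi-1$ and using \eqref{e:rho2} gives $(-\d_x^2+\rho_2)\phi'=\gamma\phi'$. As $\phi'$ has one sign on $(0,T/2)$, the number $\gamma$ is the lowest Dirichlet eigenvalue there:
\[
\gamma=\min\left\{\int_0^{T/2}\big((v'-pv)^2+sv^2\big)\,dx:\ v\in H_0^1,\ \|v\|_{L^2}=1\right\}.
\]
Hence $\gamma$ is bounded above and away from zero. Averaging \eqref{e:rho2} bounds $a$, and $P(\phi_+)=0$ then bounds $E$. A subsequence of the profiles therefore converges in $C^2$ to a positive even solution of period $1/k$ that is monotone on a half period. It is not constant because $MQ>1$, so its parameters lie in $\mathcal B$.
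\end{proof}

\section{The Spectrum Near the Origin}\label{S:origin}

Write $\mathcal O_n$ for $\mathcal O(|\lambda|^n+|\nu|^n)$. The next lemma requires no condition on any minor of $\mathbf W$.

\begin{lemma}\label{L:evans}
For every periodic wave,
\begin{equation}\label{e:evans}
\det\big(e^{\nu T}-\mathcal M(\Lambda)\big)=T^3\prod_{i=1}^3(\nu-z_i\Lambda)+\mathcal O_4 .
\end{equation}
\end{lemma}

\begin{proof}
For a solution $w$ of \eqref{e:eig}, the linearized densities are $\dot\rho_1=\phi w$ and $\dot\rho_2=Bw$. The linearized co-moving fluxes are
\[
J_1=(2\phi^2-c\phi+2c\phi^2p')w+c\phi^2w''-\lambda\phi^2w',\qquad J_2=-cBw-2w,
\]
and $J_i'=-\lambda\dot\rho_i$. At $x=0$ and $x=T$ we have $s^2J_1+J_2=2cp'w-\lambda w'$ and $p'\neq0$. So $(w',J_1,J_2)$ serve as Cauchy data at these points.

Let $\d_l=\d/\d j_l$. Differentiating $F_i-c\rho_i=j_i$ in $x$ and in $j$ shows that there is a basis of solutions, analytic in $\lambda$, with
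\[
w_0=p+\lambda\d_0y+\mathcal O_2,\quad J_i[w_0]=-\lambda\rho_i+\mathcal O_2,\qquad w_l=\d_ly+\mathcal O_1,\quad J_i[w_l]=\delta_{il}+\mathcal O_1
\]
for $i,l\in\{1,2\}$. Its data at $x=0$ have determinant $p'(0)+\mathcal O_1$. Differentiating $y'(T)=0$ and $I_i=\int_0^T\rho_i$ gives, for $l=0,1,2$,
\[
(\d_ly)'(T)=-p'(0)\,\d_lT,\qquad \int_0^T\d_l\rho_i\,dx=\d_lI_i-\rho_i(0)\,\d_lT .
\]
Form the matrix of the data at $T$ minus $e^{\nu T}$ times the data at $0$. Divide its first row by $-p'(0)$ and its other two rows by $-1$. With the columns $l=1,2$ and the rows $i=1,2$ each displayed once, the result is
\[
\begin{pmatrix}
\nu T+\lambda\d_0T+\mathcal O_2&\d_lT+\mathcal O_1\\[2pt]
\lambda^2\d_0I_i-\lambda\rho_i(0)(\nu T+\lambda\d_0T)+\mathcal O_3&\quad\nu T\delta_{il}+\lambda(\d_lI_i-\rho_i(0)\d_lT)+\mathcal O_2
\end{pmatrix}.
\]
Add $\lambda\rho_i(0)$ times the first row to row $i$, and move a factor $\lambda$ from the first column to the first row. The determinant is then seen to be $T^3\det(\nu+\lambda\mathbf W)+\mathcal O_4$. With \eqref{e:z} this gives \eqref{e:evans}.
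\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The first assertion is Lemma \ref{L:global}. By \eqref{e:evans}, for small $\Lambda$ all three multipliers are near $1$, and the Floquet exponents are $z_i\Lambda+o(\Lambda)$. Since $\det\mathcal M=e^{\Lambda T}$, we obtain $z_1+z_2+z_3=1$.

By Lemma \ref{L:jac}, the product $z_1z_2z_3$ has a fixed sign on $\mathcal B$. It is determined by a Taylor coefficient of the left side of \eqref{e:evans}, so its sign may be found in the limit $A\to0$. For $\phi=1$ and $\gamma=1+\kappa^2$, the function $e^{i\eta x}$ solves \eqref{e:eig} when $\Lambda=i\Omega_0(\eta)$, where
\begin{equation}\label{e:disp}
\Omega_0(\eta)=\eta-\frac{\gamma\eta}{1+\eta^2}=\frac{\eta(\eta^2-\kappa^2)}{1+\eta^2}.
\end{equation}
The limiting values of the $z_i$ are $1/\Omega_0'(\pm\kappa)>0$ and $1/\Omega_0'(0)<0$. Hence $z_1z_2z_3<0$ on $\mathcal B$, and one of the $z_i$, say $z_3$, is negative. Then $z_1+z_2>0$ and $z_1z_2>0$, so $\Re z_1,\Re z_2>0$. This proves (i).

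Set $\nu=i\xi$ in \eqref{e:evans}. By Rouch\'e's theorem there are exactly three small roots $\Lambda_n=i\xi/z_n+o(\xi)$, which proves (ii). If $c_1,c_2$ are non-real, one of these roots has positive real part. If the speeds are real and distinct, then for small $\xi\ne0$ the roots lie in three disjoint discs centered on the imaginary axis. The second symmetry in \eqref{e:sym} preserves each disc, so it fixes each root. This proves (iii).

The discriminant of $\mathbf W$ is analytic on $\mathcal B$. It is not identically zero by Theorem \ref{T:long}(ii), whose proof does not use this last assertion.
\end{proof}

\section{Analysis for Solitary Waves}\label{S:solitary}

\subsection{The Adjoint Problem \& the Evans Function}

For any wave, periodic or solitary, put
\[
b=\gamma+2p',\qquad V=s-b,\qquad L=-\d_x^2+V .
\]
Differentiating \eqref{e:rho2} gives $(B+\gamma)p=0$. It follows that $Lp=0$ and $\phi^2\d_x(B+\gamma)=-\d_x\phi^2L$. Since $\phi^2B$ is symmetric, the transpose of $\phi^2$ times \eqref{e:eig} is
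\begin{equation}\label{e:adj}
Lf=-\Lambda\zeta,\qquad f=\phi^2g',\qquad\zeta=\phi g-f' .
\end{equation}
The last two relations imply
\begin{equation}\label{e:Lf}
Lf=\zeta'-\phi'g-bf,
\end{equation}
so \eqref{e:adj} is equivalent to the system
\begin{equation}\label{e:sys}
g'=s^2f,\qquad f'=\phi g-\zeta,\qquad \zeta'=-\Lambda\zeta+\phi'g+bf .
\end{equation}

In the rest of this section $\phi$ is the solitary wave \eqref{e:saddle} with $e=0$, so $0<\gamma<1$. At $x=\pm\infty$ the exponents $\nu$ of \eqref{e:sys} solve
\[
\Lambda=-\nu+\frac{\gamma\nu}{1-\nu^2}.
\]
An imaginary root $\nu=-i\eta$ occurs exactly when $\Lambda=i\Omega$ with $\Omega=\eta-\gamma\eta/(1+\eta^2)$, and
\begin{equation}\label{e:group}
1-\gamma\le d\Omega/d\eta\le 9/8 .
\end{equation}
For large $|\Lambda|$ the roots are close to $1$, $-\Lambda$ and $-1$. So for $\Re\Lambda>0$ one root $\nu_+$ has positive real part and two have negative real part. For imaginary $\Lambda$ the roots are $\nu_+$, $\nu_0=-i\eta$ and $\nu_-=-\bar\nu_+$, with $\Re\nu_+$ bounded away from zero. Also $\nu_+(0)=\kappa_1:=\sqrt{1-\gamma}$.

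Let $g$ be the solution with $e^{-\nu_+x}g\to1$ as $x\to-\infty$. The Evans function is
\[
D(\Lambda)=\lim_{x\to+\infty}e^{-\nu_+x}g .
\]
We use the following standard facts; see \cite{PW92}. The function $D$ is analytic in a half-plane $\Re\Lambda>-\delta$, and its zeros with $\Re\Lambda>0$ are the unstable spectrum. At such a zero, $g$ decays exponentially at both ends. At an imaginary zero, $g=\alpha e^{-i\eta x}+o(1)$ as $x\to+\infty$ for some $\alpha\in\mathbb C$, with the corresponding behavior of the derivatives.

Set $\tau=1-s$ and
\[
\Psi=y-\tfrac12(1-s^2)=\tau^2h,\qquad h=1+\sum_{n\ge1}\frac{\tau^n}{n+2},\qquad \Sigma=\frac{\tau^3}{s}.
\]
We regard these as functions of $y$, and put
\[
g_0=\Psi_y=1-s^2,\qquad \sigma=\Sigma_y=\frac{\tau^2(1+2s)}{s}.
\]
The profile equation gives
\[
p^2=\tau^2(1-\gamma h),\qquad p'=s\tau-\tfrac\gamma2g_0,\qquad b=2s\tau+\gamma s^2,\qquad Ly_\gamma=\tfrac12g_0,
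\]
where $y_\gamma=\d y/\d\gamma$. At $\Lambda=0$, system \eqref{e:sys} has the decaying solution $(g_0,f_0,\zeta_0)$ with $f_0=2p$ and
\[
\zeta_0=\sigma+\gamma g_0=\frac{\tau q}{s},\qquad q=\tau(1+2s)+\gamma s(1+s)>0 .
\]

\begin{lemma}\label{L:mono}
The function $h$ is increasing and concave in $\phi$, and
\[
\int_\R g_0y_\gamma\,dx<0,\qquad \int_\R\sigma y_\gamma\,dx<0 .
\]
Moreover, $\langle Lf,f\rangle\ge0$ for all $f\in H^2(\R)$ orthogonal to $g_0$.
\end{lemma}

\begin{proof}
We have $h_y=\sum_{n\ge0}2\tau^n/((n+2)(n+3))$. The coefficients decrease, so $h_\phi=(1-\tau)h_y$ is positive and decreasing. Next,
\[
\frac{h_y}{\tau h}=\frac{1-\tau}{3\tau h}+\frac1h\Big(\frac12+\sum_{n\ge1}\frac{2\tau^n}{(n+3)(n+4)}\Big).
\]
The first term decreases in $\tau$. So does the second, as a quotient of power series with positive coefficients whose ratios $\frac12,\frac3{10},\frac4{15},\dots$ decrease. Hence $\tau h/h_y$ is increasing.

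For $H=\Psi$ or $H=\Sigma$, the substitution $\theta=\gamma h$ gives
\[
\int_\R H\,dx=2\int_\gamma^1\left[\frac{H}{\tau^2}\cdot\frac{\tau h}{h_y}\right]_{h=\theta/\gamma}\frac{d\theta}{\theta\sqrt{1-\theta}} .
\]
Here $H/\tau^2$ equals $h$ or $\phi-1$, so the bracket is increasing in $h$. The $\gamma$-derivative of the integral is therefore negative, which gives the two inequalities.

Finally, $L$ has exactly one negative eigenvalue, because $Lp=0$ and $p$ has one zero. We have shown that $\langle Ly_\gamma,y_\gamma\rangle<0$. Hence $L\ge0$ on the $L$-orthogonal complement of $y_\gamma$, which is $g_0^\perp$.
\end{proof}

\subsection{A Monotonicity Formula}

We first construct a decreasing weight.

\begin{lemma}\label{L:weight}
There is a smooth $\omega>0$ with $\omega'<0$ on $\R$ and
\begin{equation}\label{e:left}
-\frac{\omega'}{\omega}\ge p\,\frac{1+(2-\gamma)s^2}{q}\qquad\text{for }x<0,
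\end{equation}
such that $\varrho=\omega\zeta_0$ satisfies $p\varrho'-p'\varrho=2\Sigma$ and $L\varrho=-2\sigma$. The functions $\varrho,\varrho'$ are $\mathcal O(\tau)$ as $x\to-\infty$ and $\mathcal O(\tau^2)$ as $x\to+\infty$.
\end{lemma}

\begin{proof}
Let $v=-p/\tau$, $r=\phi-1$ and $n=2/(\gamma h_\phi)$. From $v^2=1-\gamma h$ we get $v'=r/n>0$. So $v\in(-\kappa_1,\kappa_1)$ can replace $x$ as the variable, and $r_v=-vn$. By Lemma \ref{L:mono}, $n$ is a smooth positive decreasing function of $v^2$. Define $\Xi(v)$ by
\[
\Xi_{vv}=-2n_v/v\ge0,\qquad \Xi(\kappa_1)=0,\qquad \Xi_v(\kappa_1)=-2n(\kappa_1)/\kappa_1 .
\]
Then $\Xi_v<0$ and $\Xi>0$ on $[-\kappa_1,\kappa_1)$, and $\Xi-v\Xi_v=2n$. Put $\varrho=\tau\Xi$, that is, $\omega=\Xi s/q$. Then
\[
p\varrho'-p'\varrho=\tau^2(\Xi-v\Xi_v)v'=2\tau^2r=2\Sigma .
\]
Differentiating gives $L\varrho=-2\sigma$. The decay rates follow since $\Xi=\mathcal O(r)$ near $v=\kappa_1$.

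For $x\le0$ we use $\Xi'<0$ together with $s'=-ps$ and $q-sq_s=1+(2-\gamma)s^2$. This gives \eqref{e:left} and $\omega'<0$.

For $x>0$ we write $\omega=(\Xi/r)(\tau/q)$. The second factor decreases in $s$, and hence in $x$. Since $v\Xi_v=\Xi-2n$ and $r_v=-vn$, the inequality $(\Xi/r)_v<0$ is equivalent to
\begin{equation}\label{e:Xi}
\Xi<\frac{2nr}{r+v^2n}.
\end{equation}
Integrating $(\Xi/v)_v=-2n/v^2$ gives $\Xi=2v\int_0^r v(\tilde r)^{-3}d\tilde r$. Concavity of $h$ gives $v(\tilde r)^2\ge v^2+2(r-\tilde r)/n$. Therefore
\[
\Xi\le2n\Big(1-\frac{v}{\sqrt{v^2+2r/n}}\Big)<2n\Big(1-\frac{v^2}{v^2+r/n}\Big),
\]
which is \eqref{e:Xi}.
\end{proof}

Given a solution of \eqref{e:adj}, we factor out the translation mode by setting
\[
Z=g/g_0,\qquad R=\phi^2g_0^2Z',\qquad N=-R'/g_0 .
\]
Then $f=f_0Z+R/g_0$ and $\zeta=\zeta_0Z+N$.

\begin{lemma}\label{L:virial}
There is a function $W\ge0$ such that every solution of \eqref{e:adj} with $\Lambda\ne0$ satisfies
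\begin{equation}\label{e:virial}
(H_1+H_2)'+\tfrac12|\omega'||N|^2+W|R|^2+\Re\Lambda\Big(\omega|\zeta|^2+\frac{2}{|\Lambda|^2}\big(|f'|^2+V|f|^2\big)\Big)=0 .
\end{equation}
Here, with $J=\varrho'R/g_0+\varrho N$ and $\Theta=(\phi-1)^3(1+3s)$,
\begin{align*}
H_1&=\Re(\bar ZJ)-\Theta|Z|^2+\tfrac12\omega|N|^2+\frac{\omega b}{2g_0^2}|R|^2,\\
H_2&=\phi^3|g|^2-|f|^2-2\Re(\bar ff'/\Lambda).
\end{align*}
\end{lemma}

\begin{proof}
We multiply $Lf=-\Lambda\zeta$ by $\omega\bar\zeta=\varrho\bar Z+\omega\bar N$ and treat the two parts separately.

Since $f'=f_0'Z-N$, Lemma \ref{L:weight} gives $\varrho'f-\varrho f'=4\Sigma Z+J$. Hence
\[
\varrho Lf=(4\Sigma Z+J)'-2\sigma f=J'+(4\Sigma-2\sigma\phi^2g_0)Z'=J'-2\Theta Z' .
\]
Also $\Theta'=(\phi^3)'g_0^2$. Therefore
\[
\Re(\varrho\bar ZLf)=\big(\Re(\bar ZJ)-\Theta|Z|^2\big)'+(\phi^3)'|g|^2-\frac{\varrho's^2}{g_0^3}|R|^2-\varrho\Re(\bar Z'N).
\]
By \eqref{e:Lf} and $\zeta_0'=\phi'g_0+bf_0$, we have $Lf=N'+\zeta_0Z'-bR/g_0$. Therefore
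\[
\Re(\omega\bar NLf)=\tfrac12\omega(|N|^2)'+\varrho\Re(\bar NZ')+\frac{\omega b}{2g_0^2}(|R|^2)' .
\]
Adding the two identities gives
\begin{equation}\label{e:first}
-\Re\Lambda\;\omega|\zeta|^2=H_1'+(\phi^3)'|g|^2-\tfrac12\omega'|N|^2+W|R|^2,\qquad W=-\frac{\varrho's^2}{g_0^3}-\Big(\frac{\omega b}{2g_0^2}\Big)' .
\end{equation}
Next, $2\Re(\bar f\zeta)=\phi^3(|g|^2)'-(|f|^2)'$. Inserting $\zeta=-Lf/\Lambda$ yields
\[
(\phi^3)'|g|^2=H_2'+2\Re(1/\Lambda)\big(|f'|^2+V|f|^2\big).
\]
Together with \eqref{e:first} this is \eqref{e:virial}.

It remains to check the sign of $W$. Using $\zeta_0'=p(\phi g_0+2b)$, $b'=2p(s-b)$ and $g_0'=2ps^2$, we compute
\[
g_0^2W=-\omega'\Big(\frac{sq}{1+s}+\frac b2\Big)-(2-\gamma)s^2p\,\omega .
\]
For $x\ge0$ we have $p\le0$, so $W>0$. For $x<0$ we use \eqref{e:left} and $b=s(q+\tau)/(1+s)\ge sq/(1+s)$ to obtain
\[
g_0^2W\ge\frac{p\,\omega s}{2(1+s)}\big(3-(2-\gamma)s(2-s)\big)>0 .\qedhere
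\]
\end{proof}

\subsection{Proof of Theorem \ref{T:long}(i)}

If $g$ and its derivatives grow more slowly than $1/|p|$, then integration by parts gives
\begin{equation}\label{e:orth}
\int_\R p\zeta\,dx=\int_\R(p'-s\tau)f\,dx=-\frac\gamma2\int_\R g_0f\,dx .
\end{equation}

Suppose that $D(\Lambda)=0$ with $\Re\Lambda\ge0$ and $\Lambda\ne0$. Integrate \eqref{e:virial} over $\R$ for the solution $g$ that defines $D$. This solution is bounded and decays at $-\infty$. The rates in Lemma \ref{L:weight} then show that $H_1\to0$ at both ends, and $H_2\to0$ at $-\infty$.

If $\Re\Lambda>0$, then also $H_2(+\infty)=0$. Moreover $\int p\zeta=0$, because $Lp=0$. By \eqref{e:orth} and Lemma \ref{L:mono}, $\int(|f'|^2+V|f|^2)\ge0$.

If $\Lambda=i\Omega$, the last term of \eqref{e:virial} is absent. Since $\eta/\Omega>1$,
\[
H_2(+\infty)=|\alpha|^2\big(1-\eta^2+2\eta^3/\Omega\big)\ge0 .
\]

In both cases all terms in the integrated identity are non-negative, so $N\equiv0$. Then $R$ is constant, and it vanishes at $-\infty$. Thus $g$ is a multiple of $g_0$, which is impossible for $\Lambda\ne0$.

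Now consider $\Lambda=0$. Expand $D=\sum D_n\Lambda^n$ and $g=\sum g^{(n)}\Lambda^n$, and likewise $f$ and $\zeta$. We have $g^{(0)}=Cg_0$ with $C>0$, so $D_0=0$. For small $\Lambda$, we have $g=De^{\nu_+x}+\mathcal O(e^{\kappa_1x/2})$ uniformly as $x\to+\infty$. So if $D_0=\dots=D_{n-1}=0$, then $g^{(0)},\dots,g^{(n-1)}$ are $\mathcal O(e^{\kappa_1x/2})$, and $e^{-\kappa_1x}g^{(n)}\to D_n$. Integrating $(p'f-pf')'=-\Lambda p\zeta$ at order $\Lambda^n$ gives
\[
C'D_n=-\int_\R p\,\zeta^{(n-1)}\,dx,\qquad C'>0 .
\]
By parity $D_1=0$. Then by \eqref{e:orth} and Lemma \ref{L:mono},
\[
C'D_2=\frac\gamma2\int_\R g_0f^{(1)}\,dx=\gamma\int_\R y_\gamma Lf^{(1)}\,dx=-\gamma C\int_\R y_\gamma(\sigma+\gamma g_0)\,dx>0 .
\]
So the zero at the origin is exactly double, and $D''(0)>0$. \qed

\section{Analysis for Long Waves}\label{S:long}

We now prove Theorem \ref{T:long}(ii). Scale so that $\phi_s=1$. It suffices to consider a sequence of waves with $T\to\infty$ and $\gamma\to\gamma_0\in(0,1)$, and to prove the conclusions for large $T$.

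Along the sequence $e\to0$, so $\phi$ converges locally uniformly to the solitary wave with parameter $\gamma_0$. Let $D$ be the Evans function of that wave. By \eqref{e:saddle} we have $|\phi'|\le\phi-1$, and $\phi''$ is at least a fixed positive multiple of $\phi-1$ where $\phi$ is near $1$. The comparison principle then gives
\begin{equation}\label{e:decay}
|\phi-1|+|\phi'|+|\phi''|\le Ce^{-|x|/C}\qquad\text{for }|x|\le T/2,
\end{equation}
with $C$ independent of $T$. The multipliers of \eqref{e:sys} are the reciprocals of those of \eqref{e:eig}, so we may work with \eqref{e:sys}.

\subsection{Spectrum Away from the Imaginary Axis}

Fix $\delta>0$. Suppose that, along a subsequence, \eqref{e:sys} has a Bloch solution with $\Re\Lambda\ge\delta$ and $\|\zeta\|_\infty=1$. The maximum principle for $\phi g-(\phi^2g')'=\zeta$ bounds $g$ in $C^2$. So $\phi'g+bf$ is bounded in $C^1$. Solving the last equation of \eqref{e:sys} for $\zeta$ and integrating by parts once gives $1\le C(1+1/\delta)/|\Lambda|$. Thus $\Lambda$ is bounded.

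Let $|\zeta(x_T)|=1$ with $|x_T|\le T/2$. Translate by $x_T$ and pass to a subsequence. By \eqref{e:decay}, the limit is a non-zero bounded solution with $\Re\Lambda\ge\delta$, either for a translate of the solitary wave or for the constant state $1$. The first is excluded by Theorem \ref{T:long}(i), and the second by the absence of imaginary exponents. Hence, for large $T$, there is no spectrum with $\Re\Lambda\ge\delta$.

\subsection{The Characteristic Equation in a Strip}

We work in a strip $|\Re\Lambda|\le\delta$, and decrease $\delta$ finitely many times. Write \eqref{e:sys} as $Y'=(\mathbf A(\Lambda)+\mathbf R(x))Y$, where $\mathbf A$ is the matrix for $\phi=1$. The matrix $\mathbf R$ is independent of $\Lambda$, and its third column is zero. By \eqref{e:decay}, its restriction to $|x|\le T/2$ converges in $L^1(\R)$ to that of the solitary wave.

There is an $\alpha>\delta$ such that, in the strip, $\Re\nu_+\ge2\alpha$ and
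\[
\big|e^{(\mathbf A-\nu_+)x}-\Pi_+\big|\le Ce^{-\alpha x}\qquad(x\ge0),
\]
where $\Pi_+$ is the bounded spectral projection for $\nu_+$. This bound is uniform for large $\Lambda$, because $\mathbf A$ then decouples, up to $\mathcal O(1/\Lambda)$, into its $(g,f)$ block and its $\zeta$ block.

Let $\mathcal T(\Lambda)$ be the trace of the monodromy matrix of \eqref{e:sys} over $[-T/2,T/2]$. Expand that matrix in its Dyson series in $\mathbf R$. Dominated convergence gives
\begin{equation}\label{e:trace}
e^{-\nu_+T}\mathcal T(\Lambda)\to D(\Lambda)\quad\text{uniformly in the strip.}
\end{equation}
The same series shows that $D$ has a limit as $|\Lambda|\to\infty$ in the strip, namely the transmission coefficient of $(\phi^2g')'=\phi g$. This limit is non-zero, since that equation has no decaying solution. By Theorem \ref{T:long}(i), we may therefore assume that $D/\Lambda^2$ has no zeros in the strip.

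By Lemma \ref{L:evans} and $\sum z_i=1$, we can write
\[
\mathcal T=2+e^{-\Lambda T}+\Lambda^2G(\Lambda),
\]
with $G$ entire and real on $\R$. By \eqref{e:trace}, and the maximum principle near $\Lambda=0$,
\begin{equation}\label{e:G}
G(\Lambda)=e^{\nu_+T}\Lambda^{-2}D(\Lambda)(1+o(1))\quad\text{uniformly in the strip.}
\end{equation}
In particular, $G$ has no zeros there and $G(0)>0$.

Reflection in $x$ shows that the multipliers at $-\Lambda$ are the reciprocals of those at $\Lambda$. So the multipliers $\mu$ of \eqref{e:sys} solve
\[
\mu^3-\mathcal T(\Lambda)\mu^2+e^{-\Lambda T}\mathcal T(-\Lambda)\mu-e^{-\Lambda T}=0,
\]
or equivalently
\[
(\mu-1)^2(\mu-e^{-\Lambda T})=\Lambda^2\mu\big(G(\Lambda)\mu-e^{-\Lambda T}G(-\Lambda)\big).
\]
Put $\Lambda=i\Omega$ and $\mu=e^{-2i\theta}$, and define
\[
\mathcal G(\Omega)=\sqrt{G(\Lambda)G(-\Lambda)},\qquad 2i\vartheta(\Omega)=\Lambda T+\ln G(\Lambda)-\ln G(-\Lambda).
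\]
The characteristic equation becomes
\begin{equation}\label{e:F}
\mathcal F(\Omega):=\Omega^2\mathcal G\sin(\theta-\vartheta)-4\sin^2\theta\,\sin(\theta-\Omega T/2)=0 .
\end{equation}
For real $\Omega$, the function $\mathcal G$ is positive and even, and $\vartheta$ is real and odd. The three exponents sum to $-\Lambda$, and $\nu_-(\Lambda)=-\nu_+(-\Lambda)$. So \eqref{e:G} gives $2i\vartheta=-T\nu_0+\mathcal O(1)$. By \eqref{e:group} and Cauchy's estimates, in a thinner strip
\begin{equation}\label{e:est}
\Re\vartheta'\ge T/3,\qquad |\vartheta'|+|\vartheta''|\le CT,\qquad |\mathcal G|\ge\frac{e^{2\alpha T}}{C(1+|\Omega|^2)} .
\end{equation}

\subsection{Reality of the Roots}

We show that, for real $\theta$, all roots of \eqref{e:F} in the strip are real. By symmetry we may take $0\le\theta\le\pi/2$.

First let $|\Omega|\ge T^{-2}$, and write \eqref{e:F} as $\sin(\theta-\vartheta)=\varepsilon(\Omega)$. The function $\varepsilon$ is real on the real axis. By \eqref{e:est}, both $\varepsilon$ and $\varepsilon'$ are $\mathcal O(e^{-\alpha T})$ for $|\Omega|\ge T^{-2}/2$. Hence
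\[
|\Im\varepsilon|\le CT^2e^{-\alpha T}|\Im\Omega| .
\]
At a root we have $|\sin(\theta-\vartheta)|\le\frac12$, and so
\[
|\Im\sin(\theta-\vartheta)|\ge\tfrac12|\Im\vartheta|\ge\tfrac T6|\Im\Omega| .
\]
For large $T$ these inequalities force $\Im\Omega=0$.

Next choose $r\in\{T^{-2},4T^{-2}\}$ with $|\theta-\vartheta'(0)r|\ge\vartheta'(0)r/2$. On $|\Omega|=r$ we have $|\sin(\theta-\vartheta)|\ge1/(CT)$, so the first term of $\mathcal F$ dominates the second. By Rouch\'e's theorem, $\mathcal F$ has three zeros in $|\Omega|<r$ if $\vartheta(\Omega_*)=\theta$ for some $\Omega_*$ in this disc, and two zeros otherwise. Such an $\Omega_*$ is unique and real, since $\Re\vartheta'>0$.

If $\theta=0$, all these zeros are at the origin. If $\theta>0$, then $\mathcal F(-r)>0>\mathcal F(0)$, which gives one real zero. When $\Omega_*$ exists, it is comparable to $\theta/T$, and
\[
\mathcal F(\Omega_*/2)\ge\theta^3\Big(\frac{e^{2\alpha T}}{CT^2}-C\Big)>0,
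\]
which gives a second real zero. Non-real zeros come in conjugate pairs, so in each case all the zeros are real. This proves spectral stability.

Finally, the cubic Taylor polynomial of $\mathcal F$ in $(\Omega,\theta)$ is
\[
\mathcal G(0)\Omega^2(\theta-\vartheta'(0)\Omega)-4\theta^2(\theta-\Omega T/2).
\]
For $\theta=1$ its signs at $\Omega=-\infty,\ 0,\ 1/(2\vartheta'(0)),\ +\infty$ are $+,-,+,-$. It therefore has three distinct real roots. By Lemma \ref{L:evans}, the $z_i$ are real and distinct. \qed

\section{Analysis for Small Amplitude Waves}\label{S:small}

We prove Theorem \ref{T:small}. We use the expansion of the Whitham speeds given in \cite[Section 6]{JP20} and \cite[Section 4.1]{MH16}. For $M=1$ it yields
\begin{equation}\label{e:known}
(c_1-c_2)^2=A^2\,\frac{4(3-\kappa^2)(8\kappa^4+5\kappa^2+3)}{3(1+\kappa^2)^4(3+\kappa^2)}+\mathcal O(A^3).
\end{equation}
For $\kappa_0>\sqrt3$ the result follows from Theorem \ref{T:main}. Assume from now on that $\kappa_0\le\sqrt3$.

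In the variable $Bw$, problem \eqref{e:eig} is the eigenvalue problem for $\d_x(1+\gamma B^{-1})$. At $A=0$ its Bloch operators are normal, with eigenvalues $i\Omega_0(\xi+n\kappa)$, $n\in\mathbb Z$, where $\Omega_0$ is given by \eqref{e:disp}. A direct computation gives
\begin{equation}\label{e:gap}
\Omega_0(\xi+\kappa)-\Omega_0(\xi-\kappa)=\frac{2\kappa\,\xi^2(3-\kappa^2+\xi^2)}{(1+(\xi+\kappa)^2)(1+(\xi-\kappa)^2)} .
\end{equation}
The function $\Omega_0$ is odd. It is positive exactly on $(-\kappa,0)$ and $(\kappa,\infty)$, and it increases on the latter interval. So by \eqref{e:gap}, at $(\kappa_0,0)$ the only multiple eigenvalue for $|\xi|\le\kappa/2$ is the triple eigenvalue $0$ at $\xi=0$. The gaps between consecutive eigenvalues tend to $\kappa$ as $|n|\to\infty$.

Rescale to a fixed period and divide the operator by $\kappa$. Varying $(\kappa,A)$ then changes the Bloch operators by bounded operators of uniformly small norm. By \eqref{e:sym}, simple and uniformly separated eigenvalues remain imaginary. Thus, given a small $\xi_0>0$, for $(\kappa,A)$ close enough to $(\kappa_0,0)$ it remains only to examine the three small eigenvalues with $|\xi|\le\xi_0$.

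By Lemma \ref{L:evans} and the Weierstrass preparation theorem, the three numbers $\Lambda/(i\xi)$ are the roots of a monic cubic with coefficients analytic in $(\xi,\kappa,A)$. These coefficients are real and even in $\xi$ by \eqref{e:sym}, and they are even in $A$. At $\xi=0$ the roots are $1-c_i/c$. The root near $1-c_3/c$ is simple, and so it stays real. Let $\Delta(\xi^2,\kappa,A^2)$ be the discriminant of the remaining quadratic factor. The wave is stable if and only if $\Delta\ge0$ for $0<|\xi|\le\xi_0$. The Whitham system is weakly hyperbolic if and only if $\Delta\ge0$ at $\xi=0$.

Put $d=3-\kappa^2+\xi^2$. By \eqref{e:gap} and \eqref{e:known},
\[
\Delta=\xi^2d^2\,\Delta_0(\xi^2,\kappa)+A^2\Delta_1(\xi^2,\kappa,A^2),\qquad \Delta_1(0,\kappa,0)=(3-\kappa^2)m(\kappa),
\]
where all functions are analytic and $\Delta_0,m>0$. If $\kappa_0<\sqrt3$, then $\Delta>0$, and we are done.

Let $\kappa_0=\sqrt3$. At a nearby point with $d=0$ and $\xi\neq0$, the Bloch operator for $A=0$ has a semisimple double eigenvalue, with eigenfunctions $e^{i(\xi\pm\kappa)x}$. The term of first order in $A$ shifts frequencies by $\pm\kappa$, so its compression to this eigenspace is zero. The two eigenvalues therefore move by $\mathcal O(A^2)$, and $\Delta=\mathcal O(A^4)$ at such a point.

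It follows that $\Delta_1(\xi^2,\kappa,0)$ vanishes when $d=0$. So it equals $d$ times an analytic function, whose value at $(0,\sqrt3)$ is $m(\sqrt3)>0$. Near $(0,\sqrt3,0)$, then, $\Delta_1$ has a positive derivative in $\xi^2$ and a negative derivative in $\kappa$. The first property gives
\[
\Delta(\xi^2,\kappa,A^2)\ge A^2\Delta_1(0,\kappa,A^2)=\Delta(0,\kappa,A^2),
\]
so weak hyperbolicity implies spectral stability. The converse is part of Theorem \ref{T:main}. By the second property and the implicit function theorem, $\Delta_1(0,\kappa,A^2)\ge0$ exactly when $\kappa\le\kappa_*(A^2)$, for an analytic function $\kappa_*$ with $\kappa_*(0)=\sqrt3$. \qed

\begin{thebibliography}{99}

\bibitem{BNR14} S.~Benzoni-Gavage, P.~Noble, and L.~M. Rodrigues. Slow modulations of periodic waves in Hamiltonian PDEs, with application to capillary fluids. \emph{J. Nonlinear Sci.}, 24:711--768, 2014.

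\bibitem{BJ10} J.~C. Bronski and M.~A. Johnson. The modulational instability for a generalized Korteweg--de Vries equation. \emph{Arch. Ration. Mech. Anal.}, 197:357--400, 2010.

\bibitem{CMP21} W.~A. Clarke, R.~Marangell, and W.~R. Perkins. Rigorous justification of the Whitham modulation equations for equations of Whitham-type. arXiv:2112.00049.

\bibitem{G97} R.~A. Gardner. Spectral analysis of long wavelength periodic waves and applications. \emph{J. Reine Angew. Math.}, 491:149--181, 1997.

\bibitem{H08} M.~Haragus. Stability of periodic waves for the generalized BBM equation. \emph{Rev. Roumaine Math. Pures Appl.}, 53:445--463, 2008.

\bibitem{JP20} M.~A. Johnson and W.~R. Perkins. Modulational instability of viscous fluid conduit periodic waves. \emph{SIAM J. Math. Anal.}, 52:277--305, 2020. Section numbers refer to arXiv:1904.06348.

\bibitem{JZ10} M.~A. Johnson and K.~Zumbrun. Rigorous justification of the Whitham modulation equations for the generalized Korteweg--de Vries equation. \emph{Stud. Appl. Math.}, 125:69--89, 2010.

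\bibitem{MH16} M.~D. Maiden and M.~A. Hoefer. Modulations of viscous fluid conduit periodic waves. \emph{Proc. R. Soc. A}, 472:20160533, 2016. Section numbers refer to arXiv:1607.00460.

\bibitem{MLASH16} M.~D. Maiden, N.~K. Lowman, D.~V. Anderson, M.~E. Schubert, and M.~A. Hoefer. Observation of dispersive shock waves, solitons, and their interactions in viscous fluid conduits. \emph{Phys. Rev. Lett.}, 116:174501, 2016.

\bibitem{M06} Y.~Martel. Linear problems related to asymptotic stability of solitons of the generalized KdV equations. \emph{SIAM J. Math. Anal.}, 38:759--781, 2006.

\bibitem{OC86} P.~Olson and U.~Christensen. Solitary wave propagation in a fluid conduit within a viscous matrix. \emph{J. Geophys. Res.}, 91:6367--6374, 1986.

\bibitem{PW92} R.~L. Pego and M.~I. Weinstein. Eigenvalues, and instabilities of solitary waves. \emph{Philos. Trans. Roy. Soc. London Ser. A}, 340:47--94, 1992.

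\bibitem{SS84} D.~R. Scott and D.~J. Stevenson. Magma solitons. \emph{Geophys. Res. Lett.}, 11:1161--1164, 1984.

\bibitem{S05} D.~Serre. Spectral stability of periodic solutions of viscous conservation laws: large wavelength analysis. \emph{Comm. Partial Differential Equations}, 30:259--282, 2005.

\bibitem{SW08} G.~Simpson and M.~I. Weinstein. Asymptotic stability of ascending solitary magma waves. \emph{SIAM J. Math. Anal.}, 40:1337--1391, 2008.

\bibitem{YZ18} Z.~Yang and K.~Zumbrun. Convergence as period goes to infinity of spectra of periodic traveling waves toward essential spectra of a homoclinic limit. arXiv:1802.02830.

\end{thebibliography}

\end{document}
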